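# A short proof of the gauge-invariant ideal theorem for labelled graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Kim and Park proved that the gauge-invariant ideals of a labelled graph C\*-algebra correspond to the hereditary saturated subsets of its accommodating set, and they identified the quotients. We give a short proof from the defining relations, using only textbook facts about C\*-algebras. The main device is one representation on $\ell^2(\text{words}\times\text{vertices})$, taken modulo the operators whose range is supported on a small set. The nonvanishing and gauge-invariant uniqueness theorems, which earlier proofs use as inputs, come out as corollaries.

## 1. The theorem

### Definitions

Let $E$ be a directed graph with vertex set $E^0$, and let $\mathcal L$ map its edges onto an alphabet $\mathcal A$. Let $W$ be the set of all finite words over $\mathcal A$, including the empty word $\varepsilon$.

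For $A\subseteq E^0$, let $r(A,\alpha)$ be the set of endpoints of paths that start in $A$ and have label $\alpha$. Put $r(A,\varepsilon)=A$ and $r(\alpha)=r(E^0,\alpha)$. Each map $r(\cdot,\alpha)$ preserves unions, and $r(A,\alpha\beta)=r(r(A,\alpha),\beta)$.

Let $\mathcal B$ be a family of subsets of $E^0$ that contains $\emptyset$ and every $r(a)$, $a\in\mathcal A$, and is closed under $\cup$, $\cap$, $\setminus$ and the maps $r(\cdot,a)$. We assume that the labelled space $(E,\mathcal L,\mathcal B)$ is *weakly left-resolving*:
$$r(A\cap B,\alpha)=r(A,\alpha)\cap r(B,\alpha)\qquad(A,B\in\mathcal B,\ \alpha\in W).$$
Except in Section 4, we also assume that $E$ has no sinks and that the space is *set-finite*: for each $A\in\mathcal B$, only finitely many sets $r(A,a)$, counted by the letter $a$, are nonempty.

The algebra $\mathcal O=C^*(E,\mathcal L,\mathcal B)$ is the universal C\*-algebra generated by projections $p_A$ ($A\in\mathcal B$) and partial isometries $s_a$ ($a\in\mathcal A$) subject to

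- **(R1)** $p_\emptyset=0$, $\ p_Ap_B=p_{A\cap B}$, $\ p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
- **(R2)** $p_As_a=s_ap_{r(A,a)}$;
- **(R3)** $s_a^*s_b=\delta_{ab}\,p_{r(a)}$;
- **(R4)** $p_A=\sum_a s_ap_{r(A,a)}s_a^*$.

The sum has finitely many nonzero terms. The universal algebra exists because the generators have norm at most one in every representation. We do not assume that they are nonzero. Universality gives the strongly continuous *gauge action* of $\mathbb T$, with $\gamma_z(s_a)=zs_a$ and $\gamma_z(p_A)=p_A$. Ideals of C\*-algebras are closed and two-sided unless stated otherwise.

An *ideal of $\mathcal B$* is a subfamily that contains $\emptyset$ and is closed under finite unions and under passing to subsets in $\mathcal B$. Such an ideal $H$ is

- *hereditary* if $A\in H$ implies $r(A,a)\in H$ for all $a$;
- *saturated* if $A\in H$ whenever $A\in\mathcal B$ and $r(A,a)\in H$ for all $a$.

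Let $I_H$ be the ideal of $\mathcal O$ generated by $\{p_A:A\in H\}$. It is gauge-invariant because its generators are fixed by $\gamma$. For an ideal $I$ of $\mathcal O$, put $H_I=\{A\in\mathcal B:p_A\in I\}$. This family is hereditary by (R1) and the identity $p_{r(A,a)}=s_a^*p_As_a$, and it is saturated by (R4).

For hereditary saturated $H$, write $[A]=[B]$ if $A\cup U=B\cup U$ for some $U\in H$. This is congruence modulo an ideal of a Boolean ring, so the Boolean operations pass to classes. Relative ranges do too, since $r(A\cup U,a)=r(A,a)\cup r(U,a)$. Put $\mathcal A_H=\{a:r(a)\notin H\}$.

The algebra $C^*(E,\mathcal L,\mathcal B/H)$ of this *quotient labelled space* is universal for projections $p_{[A]}$ and partial isometries $t_a$ ($a\in\mathcal A_H$) satisfying (R1)–(R4), with sets replaced by classes and letters restricted to $\mathcal A_H$. For $H=H_I$ it is the algebra $C^*(E,\mathcal L,[\mathcal B]_I)$ of [JKP].

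(In [JKP] the sum in (R4) runs only over letters of $\mathcal A_H$ emitted by $[A]$, and the relation is imposed only when such a letter exists. The omitted terms are zero. If no such letter exists, saturation gives $A\in H$, so the omitted relation reads $0=0$.)

### Statement

**Theorem 1** (Jeong–Kim–Park [JKP, Theorem 5.2]). *Let $H\subseteq\mathcal B$ be hereditary and saturated, and let $I$ be a gauge-invariant ideal of $\mathcal O$. Then:*

**(a)** $H_{I_H}=H$.

**(b)** $I=I_{H_I}$.

**(c)** *There is an isomorphism $C^*(E,\mathcal L,\mathcal B/H)\to\mathcal O/I_H$ with $p_{[A]}\mapsto p_A+I_H$ and $t_a\mapsto s_a+I_H$.*

*Hence $H\mapsto I_H$ is an inclusion-preserving bijection from the hereditary saturated subsets of $\mathcal B$ onto the gauge-invariant ideals of $\mathcal O$, with inverse $I\mapsto H_I$, and $\mathcal O/I\cong C^*(E,\mathcal L,[\mathcal B]_I)$.*

Since $E$ has no sinks, $\{\emptyset\}$ is saturated. It corresponds to the zero ideal, so the nonzero ideals correspond to the sets $H\ne\{\emptyset\}$. The paper [JKP] also assumes countability and receiver set-finiteness. We need neither.

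## 2. Earlier proofs, and what is new

For a row-finite graph, one handles the quotient by deleting the vertices in $H$ [BPRS]. This fails for labelled spaces, because the members of a proper $H$ can cover $E^0$ [JKP, Example 5.3]. The earlier approaches that I know deal with this in three ways.

1. **Quotient labelled spaces.** The proof in [JKP] starts from the nonvanishing and uniqueness theorems of Bates and Pask [BP, Theorems 4.5 and 5.3]. It proves versions of both for quotient labelled spaces, and then compares two quotients of $\mathcal O$.

2. **Topological graphs.** Carlsen, Ortega and Pardo [COP, Section 10] prove the analogous theorem for locally finite Boolean dynamical systems. They build a topological graph on the Stone spectrum of $\mathcal B$ and import Katsura's existence and uniqueness theorems.

3. **C\*-correspondences.** Bates, Carlsen and Pask [BCP] identify $\mathcal O$ with a Cuntz–Pimsner algebra, to which Katsura's classification [Kat, Theorem 8.6] applies. Carlsen and Kang [CK] obtain the most general result, covering sinks and spaces that are not set-finite. They use a relative Cuntz–Pimsner model and Katsura's uniqueness theorem.

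The general theory behind the third approach has been simplified by Kakariadis [Kak] and Frei [Fr]. Mukohara and Suzuki [MS] recently gave another treatment, for faithful, nondegenerate, full, countably generated correspondences. It uses Kasparov stabilization, a crossed product decomposition and the uniqueness theorem. To reach Theorem 1 from these works, one must still construct the correspondence, identify its algebra with $\mathcal O$, and translate the conditions on ideals.

**What is new is the proof.** Its three parts are short and independent of one another.

- Part (a) uses explicit operators that do not depend on $H$. The set $H$ enters only through the choice of which subsets of a basis to neglect. No ultrafilters, Hilbert modules or prior nonvanishing theorem are needed.
- Part (b) is one finite-dimensional computation in $\mathcal O$, followed by averaging. It replaces both uniqueness theorems used in [JKP].
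- Part (c) is a comparison of two presentations and needs no analysis.

No result from the papers above is used. Beyond basic constructions, we need only that injective \*-homomorphisms are isometric and that states separate points.

The ingredients have classical sources. Creation operators modulo an ideal are the basis of Pimsner's construction [Pim]. Ideals defined by invariant families of sets are familiar from uniform Roe algebras [CW]. The distance-less-than-one test in (a) resembles an estimate in the proof of [JKP, Theorem 3.9]. Matrix units and averaging, used in (b), go back to Cuntz [Cu] and are standard for graph algebras [BPRS].

## 3. Proof of Theorem 1

### Proof of (a)

It suffices to find a \*-homomorphism $\pi$ on $\mathcal O$ such that $\pi(p_A)=0$ exactly when $A\in H$. For then $I_H\subseteq\ker\pi$, and so $H\subseteq H_{I_H}\subseteq H_{\ker\pi}=H$.

**The operators.** Let $\Omega=W\times E^0$, and let $(\xi_\omega)$ be the standard basis of $\ell^2(\Omega)$. For $Y\subseteq\Omega$, let $Q(Y)$ be the projection onto $\ell^2(Y)$. Define
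$$\widehat A=\{(\alpha,v):v\in r(A,\alpha)\},\qquad P_A=Q(\widehat A),$$
$$L_a\xi_{(\alpha,v)}=\xi_{(a\alpha,v)},\qquad S_a=L_aP_{r(a)}.$$
The map $A\mapsto\widehat A$ preserves $\emptyset$, unions and intersections, so the $P_A$ satisfy (R1). The $L_a$ are isometries with orthogonal ranges. Moreover $P_AL_a=L_aP_{r(A,a)}$, because $r(A,a\alpha)=r(r(A,a),\alpha)$. This gives (R2) and (R3). Since $r(A,a)\subseteq r(a)$, it also gives
$$S_aP_{r(A,a)}S_a^*=P_AL_aL_a^*.\tag{1}$$
The projection $L_aL_a^*$ selects the words beginning with $a$. Thus (R4) fails only over the empty word:
$$P_A-\sum_aS_aP_{r(A,a)}S_a^*=Q(\{\varepsilon\}\times A).\tag{2}$$

**The ideal.** Call $Y\subseteq\Omega$ *small* if, for all but finitely many words $\alpha$, the slice $Y_\alpha=\{v:(\alpha,v)\in Y\}$ is contained in a member of $H$. That member may depend on $\alpha$. Subsets and finite unions of small sets are small.

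Let $\mathcal R$ consist of the bounded operators whose range lies in $\ell^2(Y)$ for some small $Y$. This is an algebraic right ideal of $B(\ell^2(\Omega))$. It is also stable under left multiplication by $P_A$, $L_a$ and $L_a^*$, since these operators only shrink, reindex or discard slices. Therefore
$$\mathcal N=\mathcal D\cap\overline{\mathcal R}\quad\text{is an ideal of}\quad\mathcal D=C^*(L_a,P_A:a\in\mathcal A,\ A\in\mathcal B).$$
Whenever $Q(Y)\in\mathcal D$, we have
$$Q(Y)\in\mathcal N\iff Y\text{ is small}.\tag{3}$$
The implication $\Leftarrow$ is immediate. For $\Rightarrow$, choose $T$ with $\|Q(Y)-T\|<1$ and with range in $\ell^2(Z)$, where $Z$ is small. A point $\omega\in Y\setminus Z$ would give $\langle(Q(Y)-T)\xi_\omega,\xi_\omega\rangle=1$, which is impossible. So $Y\subseteq Z$.

**The representation.** The set $\{\varepsilon\}\times A$ is small. By (2), the images of $P_A$ and $S_a$ in $\mathcal D/\mathcal N$ satisfy (R1)–(R4), so they define a \*-homomorphism $\pi:\mathcal O\to\mathcal D/\mathcal N$. By (3),
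$$\pi(p_A)=0\iff r(A,\alpha)\in H\text{ for all but finitely many }\alpha.$$
If $A\in H$, the right side holds because $H$ is hereditary. If $A\notin H$, saturation gives letters $a_1,a_2,\dots$, one after another, with $r(A,a_1\cdots a_n)\notin H$ for every $n$. So the right side fails. ∎

### Proof of (b)

**Monomials.** Put $s_{a_1\cdots a_n}=s_{a_1}\cdots s_{a_n}$, and let $s_\varepsilon=1$ in the unitization. Induction from (R2) and (R3) gives
$$p_As_\alpha=s_\alpha p_{r(A,\alpha)},\qquad s_\alpha^*s_\beta=\delta_{\alpha\beta}\,p_{r(\alpha)}\quad(|\alpha|=|\beta|\ge1).\tag{4}$$
In particular, $s_\alpha=s_\alpha p_{r(\alpha)}$ for $\alpha\ne\varepsilon$.

The span of the *monomials* $s_\alpha p_As_\beta^*$ contains the generators and their adjoints. It is stable under left multiplication by $s_a$, and by $p_B$ because of (4). It is stable under left multiplication by $s_a^*$ because
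$$s_a^*s_{b\alpha}=\delta_{ab}\,p_{r(a)}s_\alpha,\qquad s_a^*p_A=p_{r(A,a)}s_a^*.$$
Hence it is dense in $\mathcal O$. Call a monomial *balanced* if $|\alpha|=|\beta|$.

**The finite-dimensional step.** Put $J=I_{H_I}\subseteq I$. We claim that every linear combination $y$ of balanced monomials satisfies
$$\|y+J\|=\|y+I\|.\tag{5}$$

By (R4), $s_\alpha p_As_\beta^*=\sum_as_{\alpha a}p_{r(A,a)}s_{\beta a}^*$. So we may assume that all words occurring in $y$ have the same length $n\ge1$. Let $V$ be the finite set of these words. In each monomial replace $A$ by $A\cap r(\alpha)\cap r(\beta)$, which does not change the monomial. Then cut the resulting sets into the pieces of their Venn diagram. These pieces form a finite disjoint family $\mathcal C\subseteq\mathcal B$.

For $\alpha\in V$ and $C\in\mathcal C$ with $C\subseteq r(\alpha)$, put $u_{\alpha,C}=s_\alpha p_C$. Then $y$ lies in
$$F=\operatorname{span}\{u_{\alpha,C}u_{\beta,C}^*:\alpha,\beta\in V,\ C\in\mathcal C,\ C\subseteq r(\alpha)\cap r(\beta)\}.$$
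By (4),
$$u_{\alpha,C}^*u_{\beta,D}=\delta_{\alpha\beta}\,\delta_{CD}\,p_C,$$
so $F$ is a finite-dimensional C\*-algebra.

Suppose that $f=\sum\lambda_{\alpha\beta C}\,u_{\alpha,C}u_{\beta,C}^*$ belongs to $I$. Then
$$\lambda_{\alpha\beta C}\,p_C=u_{\alpha,C}^*\,f\,u_{\beta,C}\in I.$$
Every term with a nonzero coefficient therefore has $C\in H_I$, and so $f\in J$. Thus $F\cap I=F\cap J$. Since injective \*-homomorphisms are isometric, both sides of (5) equal the norm of $y$ in $F/(F\cap I)$.

**Averaging.** The contraction $\Phi(x)=\int_{\mathbb T}\gamma_z(x)\,dz$ fixes the balanced monomials and annihilates the others. By density, (5) holds for every $y\in\Phi(\mathcal O)$.

Let $x\in I$. Gauge invariance gives $\Phi(x^*x)\in I$, so $\Phi(x^*x)\in J$ by (5). The continuous function $z\mapsto\gamma_z(x^*x)+J$ has positive values in $\mathcal O/J$ and integral zero. Applying states shows that it vanishes identically. At $z=1$ this gives $x^*x\in J$, and hence $x\in J$. ∎

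### Proof of (c)

For $U\in H$, (R1) gives $p_{A\cup U}-p_A\in I_H$. So $p_A+I_H$ depends only on $[A]$. Also $s_a=s_ap_{r(a)}\in I_H$ for $a\notin\mathcal A_H$. The elements $p_A+I_H$ and $s_a+I_H$ ($a\in\mathcal A_H$) therefore satisfy the relations of $C^*(E,\mathcal L,\mathcal B/H)$, and the stated homomorphism exists.

Conversely, put $t_a=0$ for $a\notin\mathcal A_H$. For these letters $p_{[r(a)]}=0$, so $p_A\mapsto p_{[A]}$ and $s_a\mapsto t_a$ respect (R1)–(R4). The resulting homomorphism on $\mathcal O$ annihilates $p_U$ for $U\in H$, and so factors through $\mathcal O/I_H$. The two maps are mutually inverse on generators. ∎

This completes the proof of Theorem 1. The inputs of the original proof now follow from it.

**Corollary 2.** *In $C^*(E,\mathcal L,\mathcal B/H)$ we have $p_{[A]}\ne0$ whenever $[A]\ne[\emptyset]$. A gauge-equivariant \*-homomorphism on this algebra that annihilates none of these projections is injective. Taking $H=\{\emptyset\}$ gives the same statements for $\mathcal O$.*

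*Proof.* Identify the algebra with $\mathcal O/I_H$ by (c). The first statement is (a). For the second, the kernel pulls back to a gauge-invariant ideal $I$ of $\mathcal O$ with $H_I=H$, and $I=I_H$ by (b). ∎

## 4. Sinks and infinitely many labels

This section is not needed for Theorem 1. It shows that the proof does not owe its brevity to the hypotheses of [JKP]. The same two arguments give the Carlsen–Kang classification [CK] for labelled spaces.

Drop set-finiteness and allow sinks. Let $\mathcal T$ be the universal C\*-algebra for (R1)–(R3), with its gauge action. Formula (4) and the density of the span of monomials did not use (R4), so they hold in $\mathcal T$.

For finite $\Lambda\subseteq\mathcal A$, put $q_\Lambda=1-\sum_{a\in\Lambda}s_as_a^*$. This projection commutes with every $p_A$, because $p_As_as_a^*=s_ap_{r(A,a)}s_a^*$ is self-adjoint. For an ideal $I$ of $\mathcal T$, define $H_I$ as before and put
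$$K_I=\{A\in\mathcal B:p_Aq_\Lambda\in I\text{ for some finite }\Lambda\}.$$

Write $\Delta_H(A)=\{a:r(A,a)\notin H\}$. Call a pair $H\subseteq K$ of ideals of $\mathcal B$ *admissible* if $H$ is hereditary and $\Delta_H(A)$ is finite and nonempty for every $A\in K\setminus H$.

**Theorem 3** (cf. [CK, Section 7]). *The map $I\mapsto(H_I,K_I)$ is an order isomorphism from the gauge-invariant ideals of $\mathcal T$ onto the admissible pairs, ordered by inclusion in each coordinate.*

*Proof.* **The pair is admissible.** For any ideal $I$,
$$p_Aq_\Lambda\in I\iff A\in K_I\ \text{ and }\ \Delta_{H_I}(A)\subseteq\Lambda.\tag{6}$$
For $\Rightarrow$, note that $s_a^*p_Aq_\Lambda s_a=p_{r(A,a)}$ when $a\notin\Lambda$. For $\Leftarrow$, choose $\Lambda'$ with $p_Aq_{\Lambda'}\in I$. Both $\Lambda$ and $\Lambda'$ contain $\Delta_{H_I}(A)$. So $p_Aq_\Lambda-p_Aq_{\Lambda'}$ is a signed sum of terms $s_ap_{r(A,a)}s_a^*$ that lie in $I$.

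The family $K_I$ contains $H_I$ and is closed under passing to subsets in $\mathcal B$. It is closed under unions because $p_{A\cup B}\,q_{\Lambda\cup\Lambda'}\le p_Aq_\Lambda+p_Bq_{\Lambda'}$. If $A\in K_I$, then $\Delta_{H_I}(A)$ is finite by (6). If it is empty, (6) with $\Lambda=\emptyset$ gives $A\in H_I$.

**Every admissible pair $(H,K)$ occurs.** Use the operators from the proof of (a). In the definition of a small set, require in addition that *every* slice be contained in a member of $K$. The construction of $\mathcal N$ and the proof of (3) are unchanged, and we obtain $\pi:\mathcal T\to\mathcal D/\mathcal N$.

Now $\pi(p_A)=0$ exactly when $r(A,\alpha)$ lies in $K$ for all $\alpha$, and in $H$ for all but finitely many $\alpha$. This holds if $A\in H$. If it held for some $A\notin H$, admissibility would give letters with $r(A,a_1\cdots a_n)\in K\setminus H$ for every $n$, a contradiction. So $H_{\ker\pi}=H$.

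By (1), $\pi(p_Aq_\Lambda)=Q(Y)+\mathcal N$, where $Y$ is the part of $\widehat A$ over the words that do not begin with a letter of $\Lambda$. If $Y$ is small, then $A=Y_\varepsilon\in K$. If $A\in K$, then $Y$ is small for $\Lambda=\Delta_H(A)$. So $K_{\ker\pi}=K$. The projections $p_Aq_\Lambda$ lying in $\ker\pi$ generate a gauge-invariant ideal with the same pair.

**The pair determines the ideal and the order.** The map clearly preserves inclusions. Conversely, let $I$ and $J$ be gauge-invariant with $H_I\subseteq H_J$ and $K_I\subseteq K_J$. By (6), every $p_Cq_\Lambda$ that lies in $I$ lies in $J$.

Let $y$ be a linear combination of balanced monomials whose words have length at most $n$ and letters in a finite set $\Lambda$. Put $g_k=q_\Lambda$ for $k<n$, and $g_n=1$. In place of (R4), use the identity
$$p_A=p_Aq_\Lambda+\sum_{a\in\Lambda}s_ap_{r(A,a)}s_a^*.$$
Applied repeatedly, it writes $y$ as a combination of elements $s_\alpha p_Ag_ks_\beta^*$ with $\alpha,\beta\in\Lambda^k$ and $0\le k\le n$.

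Cut the sets into disjoint pieces as in (b), and put $u_{\alpha,C}=s_\alpha p_Cg_{|\alpha|}$ for pieces $C\subseteq r(\alpha)$. Then
$$u_{\alpha,C}^*u_{\beta,D}=\delta_{\alpha\beta}\,\delta_{CD}\,p_Cg_{|\alpha|}.$$
For words of equal length this follows from (4). For words of unequal length, use also that $q_\Lambda s_a=0$ for $a\in\Lambda$.

So the elements $u_{\alpha,C}u_{\beta,C}^*$ with $|\alpha|=|\beta|$ span a finite-dimensional C\*-algebra $F$ containing $y$. Extracting coefficients as in (b) gives $F\cap I\subseteq F\cap J$, and hence $\|y+J\|\le\|y+I\|$. The averaging step of (b) now gives $I\subseteq J$. ∎

Call $A\in\mathcal B$ *regular* if each nonempty subset of $A$ in $\mathcal B$ emits a finite, nonzero number of labels. In this generality $C^*(E,\mathcal L,\mathcal B)$ is the quotient of $\mathcal T$ obtained by imposing (R4) for regular sets [BCP, CK]. By (6) and Theorem 3, its gauge-invariant ideals correspond to the admissible pairs $(H,K)$ in which $K$ contains every regular set.
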